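\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\title{Global branches, spikes and the classification of stable stationary solutions in a chemotaxis system with singular sensitivity and logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe, for large $\chi$, the positive stationary solutions of
\[
u_t=u_{xx}-\chi\Big(\frac uv v_x\Big)_x+u(a-bu),\qquad 0=v_{xx}-\mu v+\nu u
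\]
on $(0,L)$ with Neumann boundary conditions, where $a,b,\mu,\nu,L>0$ are arbitrary. Every branch bifurcating from the constant solution extends to $\chi=\infty$, is uniformly bounded, and develops equally spaced spikes of height $\frac{3a}{2b}$. For large $\chi$ there are exactly three stable positive stationary solutions: a spike at $0$, a spike at $L$, and a spike at both ends. The set of all positive stationary solutions is not uniformly bounded, and its largest amplitude has exact order $\chi^{1/3}$. These results strengthen the global bifurcation and spike theorems of Kurt, Shen and Xue, answer their boundedness question, and show that the stability observed in their simulations fails for interior spikes.
\end{abstract}

\noindent{\bf Keywords:} Chemotaxis, singular sensitivity, logistic source, global bifurcation, spikes, stability.

\noindent{\bf Mathematics Subject Classification.} 35B25, 35B32, 35B35, 35Q92, 92C17.

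\section{Introduction}

This paper concerns the positive stationary solutions of
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}-\chi(\frac uv v_x)_x+u(a-bu), &0<x<L,\\
0=v_{xx}-\mu v+\nu u, &0<x<L,\\
u_x=v_x=0, &x=0,L.
\end{cases}
\end{equation}
Here $u$ is the density of a logistically growing population, $v$ is the concentration of an attractant that it secretes, and all constants are positive. The model is of Keller--Segel type \cite{KS}. For global existence and boundedness of its solutions, see \cite{FWY,KuS}.

The stationary problem was studied by Kurt, Shen and Xue \cite{KSX}. Put
\[
\chi_k^*=\frac{(\mu L^2+k^2\pi^2)(aL^2+k^2\pi^2)}{\mu k^2\pi^2L^2},\qquad \chi^*=\min_{k\ge1}\chi_k^*.
\]
They showed that the constant solution loses stability at $\chi^*$. Under generic conditions, they obtained a pitchfork bifurcation at each $\chi_k^*$, whose continuation satisfies one of three alternatives. They also showed that a sequence of stationary solutions with $\chi\to\infty$ develops a spike at $x^*$ provided that $\liminf u(x^*)>a/b$. Their simulations suggested that the branch from $\chi^*$ reaches $\chi=\infty$, stays bounded, develops spikes, and is stable for large $\chi$. They asked whether all stationary solutions are bounded in $C([0,L])$ as $\chi\to\infty$ \cite[Remark 4.2]{KSX}.

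The closest later work is by Chen, Ruau and Shen \cite{CRS}, on the sensitivity $\chi(1+v)^{-\beta}$. They prove unbounded continuation under suitable conditions and give a criterion for spikes. In the logistic case they leave open whether any solutions meet this criterion. For regular sensitivity with logistic source, bifurcation is studied in \cite{WYG}, a linearly stable boundary spike is constructed in \cite{KWX}, and interior spikes are analyzed by formal asymptotics in \cite{KWA,KWW}. Without a source, monotone spikes are obtained by global bifurcation in \cite{WX,Li}, and the translational instability of an interior spike is derived asymptotically in \cite{KKW}.

Let $\cC_k$ be the connected set of stationary solutions issuing from the constant solution at $\chi_k^*$, secondary branches included. We prove the following.
\begin{itemize}
\item[(i)] {\it For all parameters and all $k$, the set $\cC_k$ reaches every $\chi\ge\chi_k^*$} (Theorem \ref{global}).
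\item[(ii)] {\it The solutions on $\cC_k$ are bounded in $C([0,L])$. Every sequence on $\cC_k$ with $\chi\to\infty$ has a subsequence along which, for some integer $j\ge1$,
\[
u(x)=\frac{3a}{2b}\sum_i\sech^2\frac{\chi\kappa(x-x_i)}2+o(1),\qquad \kappa=\sqrt\mu\tanh\frac{\sqrt\mu L}{j},
\]
uniformly in $x$, where the points $x_i$ have limiting spacing $2L/j$} (Theorem \ref{spikes}).
\item[(iii)] {\it For large $\chi$, exactly three positive stationary solutions are stable: the unique decreasing one, the unique increasing one, and a symmetric one with a spike at each end} (Theorem \ref{stable}).
\item[(iv)] {\it If $(2a+\mu)L^2\le3$, the solutions on $\cC_1$ are monotone, and they are stable for large $\chi$. If $k\ge2$, then $\cC_k$ contains unstable solutions for every large $\chi$} (Theorem \ref{monotone} and Remark \ref{numerics}).
\item[(v)] {\it For large $\chi$, the supremum of $\|u\|_\infty$ over all positive stationary solutions lies between $c\chi^{1/3}$ and $C\chi^{1/3}$} (Theorem \ref{tall}).
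\end{itemize}

The proofs use a slowly varying energy for the pair $(v_x/v,u/v)$. For large $\chi$ it shows that the number of critical points of $v$ is constant along branches, and this forces spikes. The main difficulty in (iii) is that the linearization is not self-adjoint, while the solution may oscillate rapidly and be as tall as in (v). We embed the linearization in a larger system whose unstable part is nearly self-adjoint.

We make two remarks on these results.
\begin{itemize}
\item[(a)] The numerical observations of \cite{KSX} on continuation, boundedness and spikes hold for all parameters. The observation on stability fails whenever $\chi^*=\chi_k^*$ with $k\ge2$, and the answer to the boundedness question is negative.
\item[(b)] We do not prove in general that $j=k$ occurs in (ii). In particular, when $(2a+\mu)L^2>3$ we do not decide whether the stable monotone spikes lie on $\cC_1$.
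\end{itemize}

Section 2 contains a priori estimates. Sections 3, 4 and 5 treat global bifurcation, spikes and stability, respectively. The solutions of height $\chi^{1/3}$ are constructed in Section 6.

\section{Properties of positive stationary solutions}

In this section, we derive the estimates used throughout the paper. We pass to the variables $\sqrt\mu x$, $\mu t$, $\frac ba u$, $\frac{\mu b}{\nu a}v$, write $L$ for $\sqrt\mu L$, and put $r=a/\mu$. From now on the system is
\[
u_t=(u'-\chi uv'/v)'+ru(1-u),\qquad v''=v-u,\qquad u'=v'=0\ \text{ at }0,L.
\]
A \emph{solution} means a positive stationary solution. A \emph{sequence} means a sequence of solutions with $\chi\to\infty$, and its index is suppressed. The constants $c,C>0$ are independent of $\chi$, and $A\asymp B$ means $cB\le A\le CB$. We write $G_N$ and $G_D$ for the inverses of $1-\partial_x^2$ with Neumann and Dirichlet conditions.

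Put
\[
p=\frac{v'}v,\quad z=\frac uv,\quad J=u'-\chi pu,\quad g=\frac Jv,\quad n=\chi-1,\quad m=\int_0^Lu.
\]
Then $p=J=0$ at $0$ and $L$, and
\begin{equation}\label{ode}
J'=ru(u-1),\qquad p'=1-p^2-z,\qquad z'=npz+g,\qquad g'=rz(u-1)-pg.
\end{equation}
The functions $h=z+np^2/2$ and $H=h-1-\log z$ satisfy
\begin{equation}\label{energy}
h'=np(1-p^2)+g,\qquad H'=-np^3+g(1-1/z).
\end{equation}
In the variables $\tau=\sqrt n\,x$, $q=\sqrt n\,p$, $Y=\log z$, we have
\begin{equation}\label{fast}
\dot q=1-e^Y-q^2/n,\qquad \dot Y=q+g/(\sqrt n\,z).
\end{equation}
This is a perturbation of
\begin{equation}\label{toda}
\dot q=1-e^Y,\qquad \dot Y=q,
\end{equation}
which conserves $H=q^2/2+e^Y-1-Y$. All orbits of \eqref{toda} with $H>0$ are periodic and surround the origin.

\begin{theorem}[A priori bounds]\label{bounds}
For $\chi\ge0$, every solution satisfies
\begin{gather*}
m=\int_0^Lu^2\le L,\qquad v\asymp m,\qquad |g|\le C,\qquad |p|\le\tanh L,\qquad \int_0^Lz\le L,\\
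1\le\|u\|_\infty^3\le C(1+\chi)m.
\end{gather*}
The constants are locally uniform in $L$. In particular, $m\ge c/\chi$ and $z\le C\chi$ for $\chi\ge1$.
\end{theorem}

For a non-constant solution, let $\cN$ be the number of zeros of $p$ in $[0,L]$.

\begin{theorem}[Critical points of $v$]\label{zeros}
\begin{itemize}
\item[(1)] For large $\chi$ and every non-constant solution, all zeros of $p$ are simple.
\item[(2)] Along any sequence of non-constant solutions with bounded $\cN$, we have $\min H\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\label{compact}
By Theorem \ref{bounds} and \eqref{ode}, the solutions with $(\chi,L)$ in a compact set form a compact set in every $C^k$. Indeed, a limit is nonnegative, has maximum at least $1$, and solves a linear second order equation, so it is positive.
\end{remark}

\begin{proof}[Proof of Theorem \ref{bounds}]
The first line is essentially contained in \cite[Theorem 4.2]{KSX}. Integrating the equation for $J$ gives $\int u^2=m$. Hence $m\le L$, $|J|\le rm$ and $M:=\|u\|_\infty\ge1$. The kernel of $G_N$ is bounded above and below, so $v\asymp m$. The inequality $p'\le1-p^2$ gives $-\tanh(L-x)\le p\le\tanh x$, and $\int z=\int(1-p^2)$.

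Let $u(x_0)=M$. Then $\chi|p(x_0)|\le rm/M$. Since $|p'|\le CM/m$,
\[
|u'(x)|\le2rm+C\chi M^2|x-x_0|/m.
\]
Thus $u\ge M/2$ on an interval of length $c\,(m/((1+\chi)M))^{1/2}$. Inserting this in $\int u^2=m$ gives $M^3\le C(1+\chi)m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
We first show that, along any sequence and for any points $x_0$,
\begin{equation}\label{small}
A:=H(x_0)^{1/2}\to0\quad\Longrightarrow\quad d:=\|u-1\|_\infty\le CA.
\end{equation}
We have $d\le C\chi^{1/3}$ and $|g|\le Cd$. By \eqref{ode},
\[
Y''=n(1-z)+r(u-1)-(p+g/z)Y'.
\]
Hence $\mathcal E=Y'^2/(2n)+z-1-Y$ satisfies $|\mathcal E'|\le C\mathcal E+C\chi^{-1/2}d\sqrt{\mathcal E}$ as long as $\mathcal E\le1$. The bound $\sqrt{\mathcal E}\le C(A+\chi^{-1/2}d)=o(1)$ holds at $x_0$, and therefore on $[0,L]$ by Gronwall's inequality. It also bounds $|Y|$ and $|p|=|Y'-g/z|/n$, and hence the oscillation of $\log u=Y+\log v$. Since $u=1$ somewhere, $d\le C(A+\chi^{-1/2}d)$. This proves \eqref{small}.

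(1) At a double zero of $p$ we have $H=0$, so \eqref{small} gives $u\equiv1$.

(2) Suppose that $\min H$ is bounded along a subsequence. By \eqref{energy}, $H'$ is bounded wherever $H$ is. So there is an interval of fixed length on which $H$ is bounded and $p\ne0$. Let $x_0$ be its midpoint. Centered at $x_0$, a subsequence of $(q,Y)$ converges to an entire solution of \eqref{toda} on which $q$ does not change sign. Therefore $0<A\to0$, and $|g|\le CA$ by \eqref{small}. Then a subsequence of $(q,Y)/A$ converges to a nonzero solution of $\dot q=-Y$, $\dot Y=q$ on which $q$ does not change sign. This is impossible.
\end{proof}

\section{Global bifurcation and monotone solutions}

In this section, we continue every branch to $\chi=\infty$ and construct monotone solutions. Put $\sigma_k=k\pi/L$, so that $\chi_k^*=1+r+\sigma_k^2+r/\sigma_k^2$.

Let $\mathcal S_k\subset\mathbb R\times C^1([0,L])$ consist of the points $(\chi_{jk}^*,1)$, $j\ge1$, and of all $(\chi,u)$ with $\chi>0$ obtained by repeated reflection of a non-constant solution on $[0,L/k]$. Let $\cC_k$ and $\cC_k^s$ be the components of $(\chi_k^*,1)$ in $\mathcal S_1$ and in $\mathcal S_k$, respectively. Thus $\cC_k^s\subset\cC_k$.

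\begin{theorem}[Global bifurcation]\label{global}
For every $k\ge1$, the set $\cC_k^s$ reaches every $\chi\ge\chi_k^*$. For large $\chi$, the solutions on $\cC_k$ are non-constant, and $\cN$ is bounded on them independently of $\chi$.
\end{theorem}

Let $\chi_0=3r+\frac32$ and $w=(\log(uv^{-3/2}))'$. Let $\cM$ be the class of solutions with $p<0$ and $w<0$ on $(0,L)$. These solutions are strictly decreasing.

\begin{theorem}[Monotone solutions]\label{monotone}
\begin{itemize}
\item[(1)] If $\chi>\max\{\chi_0,\chi_1^*\}$, there is a solution in $\cM$.
\item[(2)] If $(2r+1)L^2\le3$, every non-constant solution on $\cC_1$ belongs to $\cM$, up to the reflection $x\mapsto L-x$.
\end{itemize}
\end{theorem}

We use Rabinowitz's alternative \cite{Ra} in the following form. Let $\mathcal G(\lambda,U)$ be a compact map, with $\lambda$ in an open interval and $\mathcal G(\lambda,0)=0$. Suppose that the Leray--Schauder index of the fixed point $0$ changes at $\lambda_0$. Then the component of $(\lambda_0,0)$ in the closure of the nonzero fixed points is noncompact or contains another point $(\lambda,0)$.

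We apply this to $U=\log u\in C^1([0,L])$ and
\[
\mathcal G=G_N\big[U+U'^2-\chi pU'-\chi p'+r(1-e^U)\big].
\]
At $U=0$, the operator $1-D_U\mathcal G$ multiplies $\cos\sigma_jx$ by a positive multiple of $\chi_j^*-\chi$, and multiplies constants by $r$. So non-constant solutions accumulate at $u\equiv1$ only when $\chi=\chi_j^*$ for some $j$. The index changes whenever exactly one of these factors changes sign.

\begin{proof}[Proof of Theorem \ref{global}]
For the first claim we use a reflection argument known from Turing systems \cite{Ni,JNT}. At $\chi=0$ the only solution is $u\equiv1$, by the maximum principle. So if $\chi$ is bounded on $\cC_k^s$, this set is compact by Remark \ref{compact}. Let $j$ be the largest integer with $(\chi_{jk}^*,1)\in\cC_k^s$. Then $\chi_{ijk}^*\ne\chi_{jk}^*$ for $i\ge2$, so the alternative applies on $[0,L/(jk)]$. The compact set $\cC_{jk}^s\subset\cC_k^s$ must then contain some $(\chi_{ijk}^*,1)$ with $i\ge2$. This contradicts the choice of $j$.

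Next, fix a large $\bar\chi>\chi_k^*$. For $i\ne j$, the equality $\chi_i^*=\chi_j^*$ means $\sigma_i^2\sigma_j^2=r$, so the values $\chi_j^*\ge\bar\chi$ are distinct. As non-constant solutions approach such a point $(\chi_j^*,1)$, the quotient $(u-1)/\|u-1\|_\infty$ approaches $\pm\cos\sigma_jx$ in $C^2$. Hence $\cN=j+1$ nearby, and we assign this value to the point itself.

By Theorem \ref{zeros}(1), $\cN$ is now locally constant on $\mathcal S_1\cap\{\chi\ge\bar\chi\}$. Let $\bar\cN$ be its maximum on the compact slice $\chi=\bar\chi$. The subset of $\cC_k$ on which $\chi\ge\bar\chi$ and $\cN>\bar\cN$ is open and closed, and does not contain $(\chi_k^*,1)$. It is therefore empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
\emph{Step 1: $\cM$ is open and closed among non-constant solutions with $\chi\ge\chi_0$.} With $d=\chi-\frac32$, we have
\[
w'+w^2+(3-\chi)pw+d(z-1-p^2/2)+r(1-u)=0.
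\]
Differentiate, use $z'=z(w+p/2)$ and $u'=u(w+3p/2)$, and eliminate $dz-ru$ by the same identity. For some smooth $b_0,b_1$, we obtain
\[
w''+b_1w'+b_0w=-p\Big(\frac{\chi-\chi_0}2+\frac74dp^2\Big).
\]
Suppose that $p,w\le0$ and that $u$ is non-constant. Then $u'\le0$ and $v'=G_Du'$, so $p<0$ on $(0,L)$, with simple zeros at the ends. The strong maximum principle and Hopf's lemma give the same for $w$. These properties persist under $C^1$ perturbations of $p,w$ that vanish at the ends, which proves the claim.

\emph{Step 2: constant limits.} Suppose that solutions in $\cM$ tend to $1$. A subsequence of $(u-1)/\|u-1\|_\infty$ tends to a nonzero element $\phi$ of the kernel, with $\phi'\le0$ and $(\phi-\frac32G_N\phi)'\le0$. Testing these inequalities with $\sin\sigma_1x$ gives
\begin{equation}\label{return}
\chi=\chi_1^*,\qquad \sigma_1^2\ge\tfrac12.
\end{equation}
For $\chi>\chi_0$, the polynomial $y^2-(\chi-1-r)y+r$ is negative at $y=\frac12$. So \eqref{return} says that $\sigma_1^2$ is its larger root. Conversely, at such a point the kernel is spanned by $\cos\sigma_1x$ and $\sigma_1^2>\frac12$. Hence all nearby non-constant solutions lie in $\cM$, up to reflection.

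\emph{Step 3: there is no solution in $\cM$ if $\chi\ge\frac32$ and $\chi L^2\le\frac92$.} For a solution in $\cM$, $J'$ changes sign once, so $J\ge0$ and $uv^{-\chi}$ increases. Put $y=v(0)/v(L)>1$ and $\zeta=z(L)<1$. Testing $v'''\le-u'$ with $x(L-x)/2$ gives $v(0)-v(L)\le\frac{L^2}8(u(0)-u(L))$. Thus
\[
y-1\le\tfrac{L^2}8\zeta(y^\chi-1)\le\tfrac{L^2}8\zeta\chi y^{\chi-1}(y-1).
\]
From $v''\le v-u(L)$ we get $y\le1+(1-\zeta)(\cosh L-1)$. Since $L^2\le3$,
\[
(\chi-1)(\cosh L-1)\le\frac{9/2-L^2}{2(1-L^2/12)}\le\frac94.
\]
Therefore $1\le\frac9{16}\zeta e^{9(1-\zeta)/4}\le\frac14e^{5/4}<1$, a contradiction.

\emph{Step 4.} For (1), fix $\chi>\chi_0$, rescale to the unit interval, and take $L$ as the parameter. By Step 2, \eqref{return} holds for exactly one length $L_+$, and the index changes there. By Steps 1 and 2, the component issuing from $L_+$ stays in $\cM$ up to reflection, and meets $u\equiv1$ nowhere else. So it is noncompact. By Step 3 and Remark \ref{compact}, it reaches every $L>L_+$. The condition $\chi>\chi_1^*$ implies $L>L_+$.

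For (2), we have $\chi_0L^2\le\frac92$ and $\chi_1^*>\sigma_1^2>\chi_0$. Consider the point $(\chi_1^*,1)$ together with the solutions with $\chi>\chi_0$ that lie in $\cM$ up to reflection. By Steps 1--3, this set is open and closed in $\mathcal S_1$, so it contains $\cC_1$.
\end{proof}

\section{Spiky stationary solutions}

In this section, we determine the shape of the solutions on the global branches.

\begin{theorem}[Spikes]\label{spikes}
Every sequence of non-constant solutions with bounded $\cN$ has a subsequence with the following property. There are an integer $j\ge1$ and points $x_i=x_i(\chi)$ such that
\[
\sup_{x\in[0,L]}\Big|u(x)-\frac32\sum_i\sech^2\Big(\frac\chi2\tanh\Big(\frac Lj\Big)(x-x_i)\Big)\Big|\to0.
\]
The limits of the $x_i$ are distinct. They are either all the even, or all the odd, multiples of $L/j$ in $[0,L]$. Moreover, $m\asymp1/\chi$.
\end{theorem}

\begin{remark}
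By Theorem \ref{global}, this applies to every sequence on $\cC_k$. Together with Theorem \ref{bounds}, it shows that $u$ is uniformly bounded on $\cC_k$, and that $\max u\to\frac32$ there as $\chi\to\infty$.
\end{remark}

Consider a sequence with $\min H\to\infty$. The zeros of $p$ are simple, and they divide $[0,L]$ into \emph{cells}. After a translation and possibly a reflection, a cell is $[0,\ell]$ with $p<0$ inside. We call $0$ its \emph{top} and $\ell$ its \emph{valley}. The quantities $p$ and $J$ on a cell always refer to this orientation. Put
\begin{gather*}
\kappa=\tanh\ell,\qquad N=\chi\kappa^2,\qquad s=\chi\kappa x,\qquad M=u(0),\qquad \bar m=\int_0^\ell u,\\
K(x,t)=\Big(\frac{v(x)}{v(t)}\Big)^\chi,\qquad D=\int_0^\ell K(\ell,t)\,dt.
\end{gather*}
Then
\begin{equation}\label{duhamel}
u(x)=MK(x,0)+\int_0^xK(x,t)J(t)\,dt.
\end{equation}
Let $P(s)=-\tanh\frac s2$ and $Z(s)=\frac12\sech^2\frac s2$. These solve $P_s=-Z$, $Z_s=PZ$. In the next lemma $\ell$ may tend to zero.

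\begin{lemma}\label{cell}
We have $N\to\infty$, and $(p/\kappa,z/N)\to(P,Z)$ locally uniformly in $s$. For $0\le t\le x\le\ell$,
\begin{equation}\label{kernel}
K(x,t)\le Ce^{-c\chi(x-t)(\ell-t)},\qquad D\asymp\chi^{-1/2},\qquad z\le CNe^{-cs}+C\chi^{-1/2}.
\end{equation}
Moreover, up to factors $1+o(1)$,
\begin{equation}\label{masses}
v(x)=v(\ell)\cosh(\ell-x),\qquad M=\tfrac12Nv(0),\qquad \bar m=\kappa v(0),\qquad \int_0^\ell u^2=\tfrac23M\bar m.
\end{equation}
\end{lemma}

\begin{proof}
Since $z(0)\ge1\ge z(\ell)$ and $H\to\infty$, we have $z(0)\to\infty$ and $z(\ell)\to0$. Fix a small $\vartheta>0$. Where $\vartheta\le z\le1/\vartheta$, both $\sqrt\chi\,p$ and $(\log z)'/\sqrt\chi$ tend to $-\infty$. So $z$ crosses this range once, on an interval $[x_-,x_+]$ of length $o(\chi^{-1/2})$. As $|p|\le\tanh(\ell-x)$, it follows that $N\to\infty$. Also $\int_0^\ell z\le\ell$, so $x_+\le(\vartheta+o(1))\ell$.

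On $[x_+,\ell]$, the equation for $p$ gives
\begin{equation}\label{outer}
-p=(1+O(\vartheta))\tanh(\ell-x).
\end{equation}
Since $|h'|\le\chi\kappa+C$, we obtain $z(0)=h(x_+)+O(\vartheta N)=(\frac12+O(\vartheta))N$. Letting $\vartheta\to0$ gives $z(0)/N\to\frac12$ and the formula for $v$. In the variable $s$,
\begin{equation}\label{inner}
\Big(\frac p\kappa\Big)_s=-\frac zN+\frac{1-p^2}N,\qquad \Big(\frac zN\Big)_s=\frac n\chi\,\frac p\kappa\,\frac zN+\frac g{\chi\kappa N}.
\end{equation}
This yields the convergence to $(P,Z)$.

Now keep $\vartheta$ fixed. The function $p$ decreases on $[0,x_-]$, changes by $o(\kappa)$ on $[x_-,x_+]$, and then satisfies \eqref{outer}. Hence $-p\ge c(\ell-x)$ for $s\ge1$, while $0\le-p\le\ell-x$ throughout. Integration gives the bounds on $K$ and $D$, and \eqref{duhamel} gives the bound on $z$. The last two formulas in \eqref{masses} follow from $\int_0^\infty Z=1$ and $\int_0^\infty Z^2=\frac13$.
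\end{proof}

We record two consequences of \eqref{kernel}:
\begin{equation}\label{kint}
\int_0^xK(x,t)\,dt\le\frac C{\sqrt\chi},\qquad \int_t^\ell K(x,t)\,dx\le C\min\Big\{\frac1{\sqrt\chi},\frac1{\chi(\ell-t)}\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{spikes}]
By Theorem \ref{zeros}, Lemma \ref{cell} applies. Pass to a subsequence along which the number and orientations of the cells are fixed and their lengths converge. Call a cell \emph{long} if its limiting length is positive, and \emph{short} otherwise. Two cells with a common top have the same limiting length, because $z(0)/N\to\frac12$ for both.

There is a long cell. For it $\bar m\asymp m$, so $\int u^2=m$ and \eqref{masses} give $M\le C$. Hence $m\asymp1/\chi$. On a short cell it follows that $u\le C\kappa^2=o(1)$ and $\bar m=o(m)$.

On a long cell, $J(t)=J(\ell)+o(m)$ for $t\ge\ell/2$. So \eqref{duhamel} gives
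\[
0<u(\ell)=O(e^{-c\chi})+D\,(J(\ell)+o(m)),
\]
and therefore $J(\ell)\ge-o(m)$. Let $x_i$ be the tops of the long cells, and let $B_i$ be the union of the one or two cells with top $x_i$. Then $r\int_{B_i}(u^2-u)$ is the sum of the corresponding values $J(\ell)$, so it is at least $-o(m)$. The sum of these integrals over $i$ is $o(m)$, so each is $o(m)$. By \eqref{masses}, $u(x_i)\to\frac32$.

Thus $\chi v(\ell)\cosh\ell\tanh^2\ell\to3$ on each long cell. Consecutive long cells either share their top, or have valleys at distance $o(1)$ from each other. In both cases their limiting lengths agree. So all long cells have the same limiting length $L/j$, and Lemma \ref{cell} gives the profile.
\end{proof}

\section{Stability and instability of stationary solutions}

In this section, we decide the stability of every solution for large $\chi$. The linearization at $u$ is
\[
T\phi=\big(\phi'-\chi p\phi+\chi zF\phi\big)'+r(1-2u)\phi,\qquad F\phi=p\,G_N\phi-(G_N\phi)',
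\]
with Neumann conditions. It has compact resolvent.

\begin{theorem}[Classification of stable solutions]\label{stable}
For all large $\chi$, the following hold.
\begin{itemize}
\item[(1)] There is exactly one non-constant nonincreasing solution $U_L$.
\item[(2)] At each of the three solutions
\[
U_L(x),\qquad U_L(L-x),\qquad U_{L/2}(\min\{x,L-x\}),
\]
the spectrum of $T$ lies in $\{\re\lambda<-r/2\}$.
\item[(3)] At every other solution, $T$ has an eigenvalue with positive real part. The largest real part tends to infinity with $\chi$, uniformly over these solutions.
\end{itemize}
\end{theorem}

By the principles of linearized stability and instability \cite[Theorems 5.1.1 and 5.1.3]{He}, the three solutions are locally exponentially stable in $H^1(0,L)$, and all others are unstable.

\begin{remark}\label{numerics}
\begin{itemize}
\item[(1)] If $(2r+1)L^2\le3$, then for large $\chi$ the branch $\cC_1$ consists exactly of the two stable monotone solutions. This covers the case $a=b=\mu=\nu=L=1$ simulated in \cite{KSX}.
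\item[(2)] If $k\ge3$, then $v$ has an interior maximum for every non-constant solution on $\cC_k^s$. If $k=2$, this holds for the solution or for its shift by half a period, which also lies on $\cC_2^s$. These solutions are unstable for large $\chi$.
\item[(3)] Theorem \ref{stable} on $[0,L/k]$ shows that the reflections of $U_{L/k}$ are stable under perturbations with the same symmetry. The initial data reported in \cite{KSX} for $L=6$ have this symmetry, so those simulations are consistent with (2).
\end{itemize}
\end{remark}

\subsection{Instability in the interior}

\begin{proposition}\label{unstable}
Consider a sequence such that either {\rm(a)} $\min H$ is bounded, or {\rm(b)} $\min H\to\infty$ and $v$ has an interior local maximum. Then $T$ has an eigenvalue with $\re\lambda\ge(c_0-o(1))\chi$, where $c_0=\sech^2(L/2)$.
\end{proposition}

\begin{proof}
Fix $\eps=c_0/100$, and put $\delta=\chi^{-1/2+\eps}$ and $W=z+\delta$.

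\emph{Step 1: a larger system.} Let $X=(\xi,\Phi,y)$, where $\xi,\Phi$ vanish at $0,L$ and $y\in\mathbb C$. Put
\[
\phi=\Pi X=(z\xi+\Phi)'+yu/m,\qquad \xi^\sharp=\xi'-p\xi,\qquad \Sigma=-ru\,(z\xi^\sharp+2\Phi'+yu/m).
\]
Define $\cT X=(\cT_1,\cT_2,\cT_3)$ by
\begin{align*}
\cT_1&=W^{-1}\big[(W\xi^\sharp)'+\chi z(p'\xi+F\phi)\big]+r(1-u)\xi,\qquad\quad \cT_3=\int_0^L\Sigma,\\
\cT_2&=\Phi''-\chi p\Phi'+r\Phi+(g\xi)'+\frac\delta W\big[z'\xi^\sharp+\chi z(p'\xi+F\phi)\big]+\int_0^x\Big(\Sigma-\frac um\cT_3\Big).
\end{align*}
By \eqref{ode}, $(z\xi)''-\chi p(z\xi)'=(z\xi^\sharp)'+\chi zp'\xi+(g\xi)'$. Hence
\begin{equation}\label{lift}
z\cT_1+\cT_2=(\partial_x^2-\chi p\partial_x)(z\xi+\Phi)+\chi zF\phi+r(1-u)z\xi+r\Phi+\int_0^x\Big(\Sigma-\frac um\cT_3\Big).
\end{equation}
We also have $Fu=0$, $Tu=-ru^2$ and $(1-2u)(z\xi)'=((1-u)z\xi)'-uz\xi^\sharp$. Differentiating \eqref{lift} therefore gives $\Pi\cT=T\Pi$. If $\cT X=\lambda X$, then \eqref{lift} at the end points gives $\phi'=0$ there. So $\lambda$ is an eigenvalue of $T$ unless $\Pi X=0$.

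\emph{Step 2: the diagonal part.} The operator
\[
S\xi=W^{-1}\big[\chi^{-1}(W\xi')'+z\xi-zG_D(z\xi)\big]
\]
with Dirichlet conditions is self-adjoint in $L^2(W\,dx)$, and $S\le1$. We claim that its largest eigenvalue satisfies $s_1\ge c_0-o(1)$.

For $x\le t$, the ratio of the kernels of $G_D$ and $G_N$ is $\tanh x\tanh(L-t)\le1-c_0$. So $G_D(zv)\le(1-c_0)v$, and Schur's test gives $\int z\xi\,G_D(z\xi)\le(1-c_0)\int z\xi^2$ for real $\xi$. It is thus enough to find $\xi$ with
\[
\chi^{-1}\int W\xi'^2+\delta\int\xi^2=o\Big(\int z\xi^2\Big).
\]
In case (a), \eqref{energy} shows that $z\asymp1$ on an interval of fixed length, and a fixed bump function works.

In case (b), let $B$ be the union of the two cells whose top is the interior maximum. By Lemma \ref{cell}, $\int_Bz\asymp|B|\gg\chi^{-1/2}$, and $z\le1$ within distance $\chi^{-1/2}$ of $\partial B$. We take $\xi=\min\{1,\sqrt\chi\operatorname{dist}(x,\partial B)\}$ on $B$, and $\xi=0$ elsewhere. This proves the claim.

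For the second component we use the weight
\[
\omega=\chi^{1/2-4\eps}f(h),\qquad f=f_1+Af_2,\qquad f_1=(1+h)^{-1/2+5\eps},\quad f_2=e^{-h},
\]
where $A$ is a large constant. Put $\hat f=f+(1-p^2)f_h$, and define $\hat f_1,\hat f_2$ likewise. By \eqref{energy}, $(f(h))'+\chi pf=\chi p\hat f+O(f)$. Moreover,
\[
(p\hat f)'=p'\big[f+(1-3p^2)f_h\big]+ph'\big[f_h+(1-p^2)f_{hh}\big],\qquad ph'=2(h-z)(1-p^2)+O(1).
\]
It follows that
\[
(p\hat f_1)'\le\Big(10\eps-z+C\frac{1+z}{1+h}\Big)f_1,\qquad (p\hat f_2)'=(p^3e^{-h})'=O(\chi^{-1})f_1.
\]
Choose $h_0$ such that $C(1+z)/(1+h)\le\eps+z/2$ for $h\ge h_0$. Then choose $A$ such that $Cf_1\le\eps Af_2$ for $h\le h_0$. For large $\chi$ we get $(p\hat f)'\le(20\eps-cz)f$. Integration by parts now yields
\begin{equation}\label{dissip}
\chi^{-1}\re\int\omega(\Phi''-\chi p\Phi')\bar\Phi\le11\eps\int\omega|\Phi|^2-c\int\omega\big(z|\Phi|^2+\chi^{-1}|\Phi'|^2\big).
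\end{equation}
Since $h\le C\chi$, we also have
\begin{equation}\label{weight}
c\chi^\eps\le\omega\le\omega_*:=C\chi^{1/2-4\eps},\qquad |\omega'|\le C\sqrt\chi\,\omega,\qquad |(p\omega)'|\le C(1+z)\omega.
\end{equation}

Let $\mathcal H=L^2(W\,dx)\oplus L^2(\omega\,dx)\oplus\mathbb C$. Let $\mathcal V=H_0^1\oplus H_0^1\oplus\mathbb C$, with
\[
\|X\|_{\mathcal V}^2=\int W\big(|\xi|^2+\chi^{-1}|\xi'|^2\big)+\int\omega\big((1+z)|\Phi|^2+\chi^{-1}|\Phi'|^2\big)+|y|^2.
\]
Put $\cT^0=S\oplus\chi^{-1}(\partial_x^2-\chi p\partial_x)\oplus0$. By \eqref{dissip} and $G_D\ge0$, the form of $2-\cT^0$ is coercive on $\mathcal V$, uniformly in $\chi$.

\emph{Step 3: the remainder is small.} We claim that, for unit vectors $X,\tilde X\in\mathcal V$,
\begin{equation}\label{remainder}
\big|\langle(\chi^{-1}\cT-\cT^0)X,\tilde X\rangle_{\mathcal H}\big|\le C\chi^{-\eps/2}.
\end{equation}
It suffices to consider real vectors. Put $\Psi=G_D(z\xi)$ and $\Theta=\Psi'-p\xi$, so that $\|\Psi\|_{C^1}\le C$. Since $G_N(\Phi')=(G_D\Phi)'$, we have $F(\Phi')=\Phi-G_D\Phi+p(G_D\Phi)'$. The same formula holds with $z\xi$ in place of $\Phi$. Consequently
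\[
p'\xi+F\phi=\xi-\Psi+p\Theta+F(\Phi'),\qquad \Theta'=\Psi-(1-p^2)\xi-p\xi'.
\]

In the first component, the terms $(Wp\xi)'$ and $r(1-u)\xi$ contribute $O(\chi^{-1/2})$. The term $\int zF(\Phi')\tilde\xi$ is $O(\chi^{-\eps/2})$, by the lower bound on $\omega$. The only other term is
\[
\int pz\Theta\tilde\xi=-\frac1n\int z(\Theta\tilde\xi)'-\frac1n\int g\Theta\tilde\xi=O\Big(\chi^{-1/2}+\frac1{\chi\delta}\Big).
\]

Next, $\int u^2z\le C\|u\|_\infty\le C\chi^{1/3}$, so $\|\Sigma\|_{L^1}\le C\chi^{2/3}$. The terms containing $\Sigma$, and the term $r\Phi$, thus contribute $O(\chi^{-1/3}\omega_*^{1/2})=O(\chi^{-1/12})$. By \eqref{weight} and $\delta z/W\le\sqrt{\delta z}$,
\[
\frac1\chi\Big|\int g\xi(\omega\tilde\Phi)'\Big|\le C\Big(\frac{\omega_*}{\chi\delta}\Big)^{1/2},\qquad \Big|\int\omega\frac{\delta z}W(p'\xi+F\phi)\tilde\Phi\Big|\le C(\delta\omega_*)^{1/2}.
\]
Both bounds are $O(\chi^{-3\eps/2})$.

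It remains to treat $\delta z'\xi^\sharp/W$. Let $\zeta=z^2W^{\eps-2}$, regarded as a function of $z$. Then $\eps\zeta\le z\zeta_z\le2\zeta$, $\zeta_z/z\le2\chi$ and $\zeta\le C\chi^\eps$. Hence
\[
p\zeta'=np^2z\zeta_z+pg\zeta_z\ge c\chi p^2\zeta-C.
\]
Multiply by $\omega\tilde\Phi^2$, integrate by parts, and use \eqref{weight} and Young's inequality. This gives $\chi\int\omega p^2\zeta\tilde\Phi^2\le C\chi^\eps$. Since $\delta^2z'^2W^{-3}\le C\chi^2p^2\delta^{1-\eps}\zeta+C/\delta$, we conclude that
\[
\Big|\frac1\chi\int\omega\frac{\delta z'}W\xi^\sharp\tilde\Phi\Big|^2\le\frac{C\omega_*}\chi\int\omega\frac{\delta^2z'^2}{W^3}\tilde\Phi^2\le C\omega_*\Big(\delta^{1-\eps}\chi^\eps+\frac1{\chi\delta}\Big)\le C\chi^{-3\eps/2}.
\]
This proves \eqref{remainder}.

\emph{Step 4: an eigenvalue of $\cT$.} The operator $S$ need not have a uniform spectral gap, so we compare traces. The principle is the same as in Kahan's estimate for nearly Hermitian matrices \cite{Ka}.

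By the Lax--Milgram lemma and \eqref{remainder}, the operators $R=(2-\chi^{-1}\cT)^{-1}$ and $R_0=(2-\cT^0)^{-1}$ are uniformly bounded from $\mathcal H$ to $\mathcal V$, and $\|R-R_0\|\le C\chi^{-\eps/2}$. Let $\|\cdot\|_k$ denote the Schatten norms on $\mathcal H$. All weights lie between two powers of $\chi$, and the embedding $H_0^1\subset L^2$ is Hilbert--Schmidt. So $\|R\|_2+\|R_0\|_2\le\chi^C$. For $k=\lceil\log^2\chi\rceil$, interpolation gives $\|R-R_0\|_k=o(1/k)$.

The first block of $R_0$ is positive, with norm $\rho_1=1/(2-s_1)$. The other blocks have norm at most $1/(2-11\eps)\le(1-c)\rho_1$, so they contribute $o(\rho_1^k)$ to both $\tr R_0^k$ and $\|R_0\|_k^k$. Therefore $\tr R_0^k=(1+o(1))\|R_0\|_k^k$. By H\"older's inequality,
\[
|\tr R^k-\tr R_0^k|\le k\|R-R_0\|_k\big(\|R_0\|_k+\|R-R_0\|_k\big)^{k-1}=o\big(\|R_0\|_k^k\big).
\]
Hence $|\tr R^k|\ge\rho_1^k/2$. On the other hand, the theorems of Lidskii and Weyl \cite{Si} give $|\tr R^k|\le\rho^{k-2}\|R\|_2^2$, where $\rho$ is the spectral radius of $R$. So $\rho\ge\rho_1-o(1)$. Thus $\cT$ has an eigenvalue with $|2-\lambda/\chi|\le2-s_1+o(1)$, which implies $\re\lambda\ge(c_0-o(1))\chi$. Its eigenvector $X$ is smooth by elliptic regularity.

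\emph{Step 5: $\Pi X\ne0$.} Suppose that $\Pi X=0$. Then $y=0$ and $\Phi=-z\xi$, so $\xi\ne0$ and
\[
\lambda W\xi=(W\xi^\sharp)'+\chi zp'\xi+r(1-u)W\xi.
\]
Normalize $\int W|\xi|^2=1$ and test with $\bar\xi$. Since $p'\le1$, we first get $\int W|\xi'|^2\le C\chi$, and then
\[
\re\lambda\le-\int W|\xi'|^2+n\int zp'|\xi|^2+C\sqrt\chi.
\]
Let $Q=np(z-\chi^{-1/2})_+$. Expanding $\int W|\xi'+Q\xi/W|^2\ge0$ gives $\int W|\xi'|^2\ge\int(Q'-Q^2/W)|\xi|^2$. Where $z>\chi^{-1/2}$,
\[
Q'-Q^2/W\ge nzp'-n\chi^{-1/2}+n^2p^2\chi^{-1/2}+npg\ge nzp'-C\sqrt\chi.
\]
The resulting bound is trivial almost everywhere on the rest of the interval. Hence $\re\lambda\le C\sqrt\chi/\delta=o(\chi)$, a contradiction.
\end{proof}

\subsection{Solutions with boundary spikes only}

A sequence with no subsequence covered by Proposition \ref{unstable} has, up to reflection, a subsequence of one of three types. In each of them $\min H\to\infty$.
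\begin{itemize}
\item[I.] There is one cell.
\item[II.] There are two long cells, with tops $0$ and $L$.
\item[III.] There is a long cell with top $0$ and a short cell with top $L$.
\end{itemize}
We label the cells $i=0,1$, and put $E_i=M_iK_i(\ell_i,0)$. By Theorem \ref{spikes} and its proof, $u$ is bounded and $m\asymp1/\chi$. Also $M_i\to\frac32$ on long cells, $M_1\to0$ in type III, and $\ell_i\to L/2$ in type II.

On each cell, $J(t)=J(\ell)+O(\int_t^\ell u)$. Put $\bar u=MK(x,0)+|J(\ell)|\chi^{-1/2}$. By \eqref{kint},
\[
\int_0^xK(x,t)\Big(\int_t^\ell\bar u\Big)dt\le C\chi^{-1/2}\bar u(x).
\]
So \eqref{duhamel} gives first $\sup u/\bar u\le C$, and then
\begin{equation}\label{refined}
u(x)=MK(x,0)+J(\ell)\int_0^xK(x,t)\,dt+O(\chi^{-1/2}\bar u(x)).
\end{equation}
With two cells, $J_1(\ell_1)=-J_0(\ell_0)$. Continuity of $u$ at the valley yields
\[
(1+o(1))(D_0+D_1)J_0(\ell_0)=(1+o(1))E_1-(1+o(1))E_0.
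\]
Here $E_i=O(e^{-c\chi})$ on a long cell. Thus
\begin{equation}\label{decay}
u\le Ce^{-c\chi\min\{x,L-x\}}\ \text{ in type II},\qquad u\le Ce^{-c\chi x}\ \text{ in type I}.
\end{equation}
In type III, integrating $J'$ over the short cell gives
\begin{equation}\label{leak}
J_0(\ell_0)=(r+o(1))\bar m_1,\qquad E_1=(r+o(1))\bar m_1(D_0+D_1).
\end{equation}
In particular $c\chi^{-2}\le E_1\le Ce^{-cN_1}$, so $N_1=O(\log\chi)$. In all types, $J(\ell)=o(m)$.

We treat eigenfunctions and differences of solutions together, through the system
\begin{equation}\label{linear}
\begin{aligned}
\phi'&=\chi p\phi+\chi\tilde u\eta+I,&\qquad I'&=(\lambda-r+ru+r\tilde u)\phi,\\
\theta'&=(v/\tilde v)\eta,& (v\tilde v\eta)'&=-v\phi+u\tilde v\theta,
\end{aligned}
\end{equation}
with $I=\eta=0$ at $0$ and $L$. If $\tilde u=u$, this is $T\phi=\lambda\phi$ with $\theta=G_N\phi/v$. If $u$ and $\tilde u$ are two solutions, both of type I or both of type II, it holds with
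\[
\lambda=0,\qquad \phi=\tilde u-u,\qquad I=\tilde J-J,\qquad \theta=1-v/\tilde v,\qquad \eta=\tilde p-p.
\]
In either case, on each cell of $u$ we have $\tilde v/v\to1$ uniformly, $\tilde u/(Nv(0))\to Z$ locally uniformly in $s$, and $\tilde u/v(0)\le CNe^{-cs}+o(\chi^{-1/2})$.

On a cell, a solution of \eqref{linear} with $I(0)=\eta(0)=0$ is determined by $X=(\alpha,\beta)$, where
\[
\theta(0)=\alpha,\qquad \phi(0)=M(\alpha+2\beta).
\]
Two such solutions fit together when, at the valley, $\phi$ and $\theta$ agree, while $I$ and $\eta$ take opposite values.

\begin{lemma}\label{shoot}
Uniformly for $|\lambda|\le\chi^{1/8}$ and $|X|=1$, we have $|\eta|\le C\kappa$ and
\begin{align}
\eta(x)&=-\kappa\,\frac{v(0)^2}{v(x)^2}\,(\beta+o(1))\quad\text{for $x/\ell$ bounded away from $0$},\label{eta}\\
\theta(\ell)&=\alpha-\beta\sinh^2\ell+o(1),\label{theta}\\
I(\ell)&=\bar m\big[(\lambda-r)(\alpha+\beta)+\tfrac23rM(2\alpha+3\beta)+o(1+|\lambda|)\big],\label{flux}\\
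\phi(\ell)&=D\big[I(\ell)+\bar m\,o(1+|\lambda|)\big]+K(\ell,0)\phi(0)+\chi\int_0^\ell K(\ell,t)\tilde u\eta\,dt.\label{phi}
\end{align}
\end{lemma}

\begin{proof}
Let $A(x)=1+\bar m^{-1}\int_0^x|\phi|$. The last three equations of \eqref{linear} and Gronwall's inequality give $|\theta|\le CA$, $|\eta|\le C\kappa A$ and $|I|\le C(1+|\lambda|)\bar mA$. Insert these bounds in
\begin{equation}\label{phiduh}
\phi(x)=K(x,0)\phi(0)+\int_0^xK(x,t)(\chi\tilde u\eta+I)\,dt.
\end{equation}
By \eqref{kint}, $A(x)\le C+C\int_0^x\gamma A$, where
\[
\gamma=\min\Big\{\frac1{\sqrt\chi},\frac1{\chi(\ell-x)}\Big\}\Big(\frac{\chi\tilde u}{v(0)}+\chi^{1/8}\Big)\le C\chi\kappa e^{-cs}+o(1).
\]
Hence $A\le C$. Now integrate \eqref{phiduh} over $\{s\ge s_0\}$, with $s_0$ fixed, and split the inner integral at $\chi\kappa t=s_0/2$. The same bounds and \eqref{kernel} give
\begin{equation}\label{tight}
\int_{s\ge s_0}|\phi|\,dx\le\bar m\,(Ce^{-cs_0}+o(1)).
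\end{equation}

Locally uniformly in $s$, we have $\theta\to\alpha$. The pair $(\phi/(Nv(0))-\alpha Z,\ \eta/\kappa)$ tends to the solution, with initial value $(\beta,0)$, of the linearization of $Z_s=PZ$, $P_s=-Z$. This solution is generated by the scaling $(k^2Z(ks),kP(ks))$. Therefore
\[
\phi/(Nv(0))\to\hat\phi=\alpha Z+\beta(2Z+sZ_s),\qquad \int_0^\infty\hat\phi=\alpha+\beta,\qquad \int_0^\infty2Z\hat\phi=\frac{2\alpha+3\beta}3.
\]
Integrating \eqref{linear} and using \eqref{tight}, we obtain \eqref{eta}--\eqref{flux}. Finally, \eqref{tight} gives $I(t)=I(\ell)+\bar m\,o(1+|\lambda|)$ for $t\ge\ell/2$, while $\int_0^{\ell/2}K(\ell,t)\,dt=o(D)$. So \eqref{phi} follows from \eqref{phiduh}.
\end{proof}

\begin{lemma}\label{nosmall}
In types I and II, for large $\chi$, the boundary value problem \eqref{linear} has no nonzero solution with $\re\lambda\ge-r/2$ and $|\lambda|\le\chi^{1/8}$.
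\end{lemma}

\begin{proof}
Normalize $\sum|X_i|=1$. In type I, \eqref{eta} gives $\beta=o(1)$, and \eqref{flux} gives $(\lambda+r)\alpha=o(1+|\lambda|)$. This is a contradiction.

In type II, the last two terms of \eqref{phi} are exponentially small by \eqref{decay}. Matching $\phi$ and $I$ then gives $I_i(\ell_i)=m\,o(1+|\lambda|)$. Together with the matching of $\eta$ and $\theta$, we obtain
\begin{gather*}
\lambda(\alpha_i+\beta_i)+r(\alpha_i+2\beta_i)=o(1+|\lambda|),\qquad i=0,1,\\
\beta_0+\beta_1=o(1),\qquad \alpha_0-\alpha_1=(\beta_0-\beta_1)\sinh^2(L/2)+o(1).
\end{gather*}
Adding and subtracting the first two relations shows that $(\lambda+r)(\alpha_0+\alpha_1)$ and $(\lambda+r+rc_0)(\beta_0-\beta_1)$ are $o(1+|\lambda|)$. So $X_0,X_1\to0$, again a contradiction.
\end{proof}

\begin{lemma}\label{threshold}
In type III, $T$ has a real eigenvalue $(r+o(1))N_1$, which tends to infinity.
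\end{lemma}

\begin{proof}
Let $0\le\lambda\le\chi^{1/8}$. By \eqref{eta} and \eqref{flux}, the map
\[
X_0\mapsto\Big(\eta_0(\ell_0),\ \frac{I_0(\ell_0)}{\bar m_0(1+\lambda)}\Big)
\]
has a uniformly bounded inverse. Since $\bar m_1/\bar m_0\asymp\kappa_1$, matching $\eta$ and $I$ determines $X_0=O(\kappa_1|X_1|)$ linearly from $X_1$. Set $\beta_1=1$. By \eqref{theta}, matching $\theta$ then determines $\alpha_1=o(1)$. All these quantities are continuous in $\lambda$, and $I_1(\ell_1)=\bar m_1(\lambda-r+o(1+\lambda))$.

It remains to match $\phi$. On the long cell, $u\le C\bar u$ and \eqref{leak} show that the last two terms of \eqref{phi} are $O(\bar m_1\kappa_1)=O(\bar m_1D_0\sqrt{N_1})$.

On the short cell, $|J|\le C\bar m_1$, and \eqref{duhamel} gives
\[
K(\ell,x)u(x)=E_1+\int_0^xK(\ell,t)J(t)\,dt.
\]
This is $O(E_1)$ everywhere, and equals $(1+o(1))E_1$ when $x/\ell$ stays away from $1$. By \eqref{eta}, the last two terms of \eqref{phi} add up to $-(1+o(1))N_1E_1$. Using \eqref{leak}, we find
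\[
\phi_1(\ell_1)-\phi_0(\ell_0)=(D_0+D_1)\,\bar m_1\big[\lambda-rN_1+o(\lambda+N_1)\big].
\]
Since $N_1=O(\log\chi)$, the intermediate value theorem gives the eigenvalue.
\end{proof}

\subsection{Proof of Theorem \ref{stable}}

(1) Existence follows from Theorem \ref{monotone}. Non-constant nonincreasing solutions have $p<0$ on $(0,L)$, so by Theorem \ref{zeros} any sequence of them is of type I. Lemma \ref{nosmall}, applied to differences, shows that two sequences of type I eventually coincide.

(3) In the same way, any sequence of type II eventually coincides with $U_{L/2}(\min\{x,L-x\})$. So every sequence of solutions other than the three listed has a subsequence covered by Proposition \ref{unstable} or by Lemma \ref{threshold}.

(2) By Lemma \ref{nosmall}, we only have to exclude eigenvalues with $\re\lambda\ge-r/2$ and $|\lambda|\ge\chi^{1/8}$. Suppose that they exist along a sequence. Write the eigenfunction as $\phi=u\rho$, and normalize $\int|\phi|=1/\chi$. Then $|\theta|,|\eta|\le C$.

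On each cell, $u$ decreases and $J(\ell)=0$. So \eqref{refined} and \eqref{kint} give $|J(x)|+\int_x^\ell u\le C\chi^{-1/2}u(x)$. Integration by parts then yields
\[
\int_0^\ell u|\rho-\rho(0)|^2\le\frac C\chi\int_0^\ell u|\rho'|^2.
\]
Put $A^2=\int_0^Lu|\rho|^2$ and $B^2=\int_0^Lu|\rho'|^2$. It follows that $|\rho(0)|\le C(1+B)$ and $c/\chi\le A^2\le C(1+B^2)/\chi$. Testing the eigenvalue equation with $\bar\rho$ gives
\[
\lambda A^2+B^2=\chi\int u\eta\bar\rho'-\int J\rho\bar\rho'+r\int(1-2u)u|\rho|^2.
\]
The real part gives $B^2\le C\chi$, and then the full identity gives $|\lambda|\le C\chi^2$. Since $u$ decreases,
\[
|\phi-\rho(0)u|\le B\,(xu)^{1/2}\le Ce^{-cs}.
\]
Integrating shows that $\rho(0)$ is bounded, so $|\phi|\le Ce^{-cs}$.

On $[\ell/2,\ell]$, both $I'$ and the mean of $I$ are now exponentially small, by \eqref{linear}. Hence so is $I(\ell)$, and $\lambda\int_0^\ell\phi=O(1/\chi)$. Thus $\chi\int_0^\ell\phi\to0$ on each cell, and $\theta=G_N\phi/v\to0$ uniformly.

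Along a subsequence, $\lambda/(\chi\kappa)^2\to\Lambda$ with $\re\Lambda\ge0$, and $\phi/(Nv(0))\to\hat\phi$ in $L^1(ds)$. On at least one cell $\hat\phi\ne0$. Let $\Xi$ be the exponentially decaying function with $\Xi_{ss}=\hat\phi$. Then $\Xi_s(0)=-\int_0^\infty\hat\phi=0$. By \eqref{linear}, $\eta/\kappa\to-\Xi_s$ and $\hat\phi_s=P\hat\phi-Z\Xi_s+\Lambda\Xi_s$. Integrating from infinity, we get
\[
\Xi_{ss}-P\Xi_s=\Lambda\Xi.
\]
Therefore $(|\Xi|^2)_{ss}-P(|\Xi|^2)_s\ge0$, and $(|\Xi|^2)_s(0)=0$. So $|\Xi|$ is nondecreasing. As it decays, it vanishes, which is a contradiction. \qed

\section{Stationary solutions of large amplitude}

In this section, we show that the bound of Theorem \ref{bounds} has the right order.

\begin{theorem}[Sharp growth]\label{tall}
Let $2\le\gamma\le\infty$. For all large $\chi$,
\[
\sup_u\|u\|_{L^\gamma(0,L)}\asymp\chi^{\frac13(1-\frac2\gamma)},
\]
where the supremum is taken over all solutions.
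\end{theorem}

\begin{remark}
Thus the uniform $L^2$ bound of \cite{KSX} fails in every $L^\gamma$ with $\gamma>2$. The solutions constructed below have one tall spike at $x=0$, followed by about $\sqrt\chi$ oscillations. The population produced in the oscillatory region flows into the spike.
\end{remark}

\begin{proof}[Proof of Theorem \ref{tall}]
The upper bound follows from Theorem \ref{bounds} by interpolation. For the lower bound, solve \eqref{ode}, together with $v'=pv$, with the data
\[
p(0)=g(0)=0,\qquad v(0)=v_0,\qquad z(0)=\frac N2,\qquad N=\chi\kappa^2,\quad \kappa=\Big(\frac{3B}{v_0\chi}\Big)^{1/3}.
\]
Here $(B,v_0)\in\mathcal R=[L/2,2L]\times[v_1,v_2]$, and the constants $0<v_1<v_2$ will be fixed in Step 2. All $o(1)$ terms are uniform on $\mathcal R$. As before, $s=\chi\kappa x$.

\emph{Step 1: the spike.} Let $(0,\ell)$ be the largest interval with $\ell\le2\kappa$ on which $p<0$ and $0<g<3rL$. On it $z>0$. By \eqref{energy}, $h\le N/2+o(1)$, so $|p|\le(1+o(1))\kappa$. By \eqref{inner}, $(p/\kappa,z/N)\to(P,Z)$ for bounded $s$, and there $u>1$.

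Fix a large $s_0$. Since $p'\le1$, we have $p\le-\kappa/3$ for $s\ge s_0$ and $x\le\kappa/2$. Hence $z\le CNe^{-cs}+o(1)$ for $x\le\kappa/2$. Beyond $\kappa/2$ we have $z'\le g$, so $z=o(1)$ and $p'=1-o(1)$. In particular, $\ell<2\kappa$.

Since $J=r\int_0^x(u^2-u)$, these bounds give
\[
g=3rB\int_0^sZ^2+o(1).
\]
So the conditions on $g$ do not fail, and the interval ends with $p(\ell)=0$, $\ell>\kappa/2$ and $g(\ell)=rB+o(1)$. From $-p\le\ell-x$ and \eqref{duhamel}, we get $z(\ell)\ge c\chi^{-1/2}$. Therefore
\begin{equation}\label{start}
H(\ell)\to\infty,\qquad H(\ell)\le\tfrac12\log\chi+C.
\end{equation}

On $\{s\le1\}$, which has length $\asymp\chi^{-2/3}$, we have $u\asymp\chi^{1/3}$. It thus suffices to find a point of $\mathcal R$ for which $g>0$ on $(0,L)$ and $g(L)=p(L)=0$.

\emph{Step 2: the oscillations.} Let $[\ell,x_1)$ be the largest interval with $x_1\le3L$ on which $0<g<3rL$ and $H<\log\chi$. In this step, the constants depend only on $r$ and $L$. On this interval $np^3=o(1)$, $v=v_0+o(1)$ and $\int_\ell^xz=x+o(1)$. Hence
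\begin{equation}\label{slow}
H'=g\Big(1-\frac1z\Big)+o(1)\le C,\qquad g=r\Big(B-x+(v_0+o(1))\int_\ell^xz^2\Big)+o(1).
\end{equation}
In particular $g\ge c$ for $x\le L/4$. We claim that
\begin{equation}\label{Hbound}
H(x)\le C+4\log_+\frac1{x-\ell}.
\end{equation}

Let $I\subset[\ell,\min\{x_1,L/4\}]$ be an interval of length $\chi^{-1/4}$. Suppose that the value $H_0$ of $H$ at its left end exceeds a large constant, and that $H$ drops by less than $1$ across $I$. Then $|H-H_0|\le2$ on $I$. We follow the orbit of \eqref{fast}.
\begin{itemize}
\item In $\{z\ge2\}$ we have $\dot q\le-1$, and in $\{z\le\frac13\}$ we have $\frac12\le\dot q\le1$. So each stay in these regions lasts at most $C\sqrt{H_0}$.
\item In between, $|q|\ge\sqrt{H_0}$, so the orbit crosses monotonically in bounded time.
\item Each full stay in $\{z\le\frac13\}$ contains a time interval of length at least $2$ on which $|q|\le1$. There $z\le Ce^{-H_0}$.
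\end{itemize}
It follows that $\int_I1/z\ge c|I|e^{H_0}/\sqrt{H_0}$. By \eqref{slow}, $H$ drops by at least $|I|e^{H_0/2}$ across $I$.

So, whenever $H_0$ is large, the drop is at least $\min\{1,|I|e^{H_0/2}\}$. As $H_0\le\log\chi$, this means that $e^{-H/4}$ increases by at least $|I|/4$. Iterating, and using $H'\le C$ otherwise, we obtain \eqref{Hbound}.

Since $z\le2(1+H)$, we have $z(x)\le\bar z(x-\ell)$, where $\bar z(x)=C(1+\log_+(1/x))$. Choose $C_1\ge1$ such that $\int_x^L\bar z^2\le C_1(L-x)$ on $(0,L)$. Fix $v_2$ so small that
\[
v_2\int_0^{3L}\bar z^2\le\frac L8,\qquad v_2\,\bar z(L/8)\le\frac12,\qquad v_2C_1\le\frac12,
\]
and put $v_1=v_2/(2C_1)$.

By \eqref{start} and \eqref{slow}, $x_1$ is the first positive zero of $g$, and $|x_1-B|<L/4$. Moreover $u(x_1)<1$, so this zero is simple and depends continuously on $(B,v_0)$. The function $x_1-L$ has opposite signs on the sides $B=L/2$ and $B=2L$ of $\mathcal R$. Its zero set therefore contains a continuum $\Gamma$ joining the sides $v_0=v_1$ and $v_0=v_2$.

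\emph{Step 3: averaging.} Take any points of $\Gamma$ with $\chi\to\infty$. By \eqref{Hbound}, $g$ and $H$ are bounded and uniformly Lipschitz on compact subsets of $(0,L]$. Pass to a subsequence along which $v_0$ converges and $(g,H)\to(\bar g,\bar H)$.

On bounded $\tau$-intervals near a point $x$, the solution approaches an orbit of \eqref{toda} with energy $\bar H(x)$. Write $\langle\cdot\rangle$ for the mean over such an orbit, and $\mathcal P(H)$ for its period. Note that $\langle z\rangle=1$. Summing over successive periods gives
\[
\bar H'=-\bar g\,\big(\langle1/z\rangle-1\big),\qquad \bar g(x)=r\int_x^L\big(1-v_0\langle z^2\rangle\big).
\]
Since $1\le\langle z^2\rangle\le\bar z^2$,
\begin{equation}\label{gbar}
r(1-C_1v_0)(L-x)\le\bar g(x)\le r(1-v_0)(L-x).
\end{equation}

From $1/z\le e^{H+1}$ and \eqref{slow} we get $(e^{-H})'\le C$. So $e^{-H(x)}\le Cx+o(1)$ for $x\ge\ell$, and $\bar H(0+)=\infty$. The function $\langle1/z\rangle-1=\langle(z-1)^2/z\rangle$ is positive for $H>0$, and is $O(H)$ as $H\to0$. Hence $\bar H>0$ on $(0,L]$, and
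\begin{equation}\label{Hbar}
\int_{\bar H(x)}^\infty\frac{dH}{\langle1/z\rangle-1}=\int_0^x\bar g.
\end{equation}
In particular, for large $\chi$ and all points of $\Gamma$, the zeros of $p$ in $[0,L]$ are simple.

Between consecutive zeros there is a point with $z=1$. If $H\ge1$ there, then $|p|\ge n^{-1/2}$. As $p'\le1$, the two zeros are then at least $n^{-1/2}$ apart. So for small fixed $\eps$, the interval $[0,\eps]$ contains $O(\eps\sqrt\chi)$ zeros. Counting two zeros per period on $[\eps,L]$, we find
\begin{equation}\label{count}
\frac{\cN}{\sqrt\chi}\to2\int_0^L\frac{dx}{\mathcal P(\bar H(x))}.
\end{equation}

\emph{Step 4: the last boundary condition.} The period $\mathcal P$ is strictly increasing. This is classical \cite{CW,Ch}, and we include the short proof. Put $V=e^Y-1-Y$ and $y=\operatorname{sgn}(Y)\sqrt{2V}$. Then
\[
\mathcal P(H)=\int_0^{2\pi}Y_y\big(\sqrt{2H}\sin t\big)\,dt,\qquad \frac{Y_{yyy}}{Y_y}=\Big(\frac V{V_Y^2}\Big)_{YY}=\frac{z\,[2(2z+1)V-3(z-1)^2]}{(z-1)^4}.
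\]
The bracket is positive for $z\ne1$, because $V-\frac{3(z-1)^2}{2(2z+1)}$ has $z$-derivative $\frac{(z-1)^3}{z(2z+1)^2}$. So $Y_y$ is strictly convex, and $\mathcal P$ is strictly increasing.

Suppose that $p(L)\ne0$ on $\Gamma$ for arbitrarily large $\chi$. For these $\chi$, $\cN$ is constant on $\Gamma$. Apply Step 3 to points of $\Gamma$ with $v_0=v_1$ and with $v_0=v_2$. By \eqref{gbar} and $C_1v_1<v_2$, the limit $\bar g$ is strictly larger on $(0,L)$ in the first case. By \eqref{Hbar}, $\bar H$ is strictly smaller. So the two limits in \eqref{count} differ, which is a contradiction. Hence, for every large $\chi$, there is a point of $\Gamma$ at which $p(L)=0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CRS} L. Chen, I. Ruau and W. Shen, Chemotaxis models with signal-dependent sensitivity and a logistic-type source, III: Bifurcation and spike-like solutions, arXiv:2610.20976.
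\bibitem{Ch} C. Chicone, The monotonicity of the period function for planar Hamiltonian vector fields, J. Differential Equations 69 (1987).
\bibitem{CW} S.-N. Chow and D. Wang, On the monotonicity of the period function of some second order equations, \v{C}asopis P\v{e}st. Mat. 111 (1986).
\bibitem{FWY} K. Fujie, M. Winkler and T. Yokota, Blow-up prevention by logistic sources in a parabolic-elliptic Keller--Segel system with singular sensitivity, Nonlinear Anal. 109 (2014).
\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Springer, 1981.
\bibitem{JNT} J. Jang, W.-M. Ni and M. Tang, Global bifurcation and structure of Turing patterns in the 1-D Lengyel--Epstein model, J. Dynam. Differential Equations 16 (2004).
\bibitem{Ka} W. Kahan, Spectra of nearly Hermitian matrices, Proc. Amer. Math. Soc. 48 (1975).
\bibitem{KKW} K. Kang, T. Kolokolnikov and M. J. Ward, The stability and dynamics of a spike in the one-dimensional Keller--Segel model, IMA J. Appl. Math. 72 (2007).
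\bibitem{KS} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970).
\bibitem{KWA} T. Kolokolnikov, J. Wei and A. Alcolado, Basic mechanisms driving complex spike dynamics in a chemotaxis model with logistic growth, SIAM J. Appl. Math. 74 (2014).
\bibitem{KWW} F. Kong, M. J. Ward and J. Wei, Existence, stability and slow dynamics of spikes in a 1D minimal Keller--Segel model with logistic growth, arXiv:2307.15896.
\bibitem{KWX} F. Kong, J. Wei and L. Xu, The existence and stability of spikes in the one-dimensional Keller--Segel model with logistic growth, J. Math. Biol. 86 (2023).
\bibitem{KuS} H. I. Kurt and W. Shen, Chemotaxis systems with singular sensitivity and logistic source: Boundedness, persistence, absorbing set, and entire solutions, arXiv:2205.00096.
\bibitem{KSX} H. I. Kurt, W. Shen and S. Xue, Stability, bifurcation and spikes of stationary solutions in a chemotaxis system with singular sensitivity and logistic source, arXiv:2403.14907.
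\bibitem{Li} H. Li, Spiky steady states of a chemotaxis system with singular sensitivity, J. Dynam. Differential Equations 30 (2018).
\bibitem{Ni} Y. Nishiura, Global structure of bifurcating solutions of some reaction-diffusion systems, SIAM J. Math. Anal. 13 (1982).
\bibitem{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. 7 (1971).
\bibitem{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{WYG} Q. Wang, J. Yan and C. Gai, Qualitative analysis of stationary Keller--Segel chemotaxis models with logistic growth, Z. Angew. Math. Phys. 67 (2016).
\bibitem{WX} X. Wang and Q. Xu, Spiky and transition layer steady states of chemotaxis systems via global bifurcation and Helly's compactness theorem, J. Math. Biol. 66 (2013).
\end{thebibliography}

\end{document}
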